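# Discarding scenarios one at a time with the optimal feasibility guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romao, Papachristodoulou and Margellos proved that $r$ constraints can be discarded from a convex scenario program in $d$ variables so that the probability of constraint violation obeys a binomial tail bound with $r+d$ terms. Their theorem requires non-degeneracy, and $r$ must be a multiple of $d$. We remove both restrictions. Our scheme is deterministic, solves polynomially many convex programs, and can discard scenarios one at a time. Its guarantee holds jointly for all intermediate solutions. For non-degenerate programs, a second scheme satisfies the same bound and returns a solution that violates every discarded scenario. We show that the bound is the best possible for every $d$ and $r$. The proofs combine a dimension count in the exterior algebra with the homology of nerves of convex sets.

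**Index Terms.** Scenario approach, sampling and discarding, sample compression, chance-constrained optimization.

## I. Introduction

The scenario approach replaces an uncertain constraint by $m$ sampled ones [1]. For convex programs, the probability that the resulting solution violates a new constraint admits a tight distribution-free bound [2]. Discarding $r$ samples lowers the cost, and [3], [4] quantify the resulting loss of feasibility. Their bound is a binomial tail with $r+d$ terms, multiplied by $\binom{r+d-1}{r}$.

Romao, Papachristodoulou and Margellos [5] eliminated this factor for a cascade that removes $d$ scenarios at each stage of a non-degenerate program. They left removal one by one open. Their later papers [6], [7] treat arbitrary $r$, but outside a restricted class of programs the bound is that of the next multiple of $d$. This gap is still recorded in the recent account [8].

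Two other lines of work are close to ours. Cannon [10] selects samples at random and studies the violation probability conditionally on the observed number of violations, obtaining exact formulas when the support size is fixed. Calafiore [8], [9] studies abstract decision rules determined by at most $s$ samples. For LP-type rules he obtains a tail with $s$ terms if the minimal determining set is unique. Otherwise $s+1$ terms suffice, and $s$ terms do not in general. Thus a small compression set alone does not give the bound we seek.

The contributions of this paper are the following.

- The bound of [5] holds for **every $r$ and without non-degeneracy**, for a family of efficient schemes that includes the cascade of [5] and a one-by-one scheme (Theorem 3).
- For every non-degenerate program and every $r$, the same bound holds for a scheme whose solution **violates all discarded scenarios**, as required in [3], [4] (Theorem 4).
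- For every $d$ and $r$, no scheme that spends its removal budget on non-vacuous constraints has a better distribution-free guarantee (Theorem 5).

As in [5], the guarantees are a priori and concern particular removal schemes. We make no claim that these schemes minimize the cost.

Our dimension count adapts the method of Kalai [13] and Alon and Kalai [14]. The passage through a finite population is also used in [9]. The homological viewpoint was suggested by work on ideals with linear quotients and their homological shifts [16], [17].

Section II contains background, and Section III motivates the removal rule. Section IV states the main results, which are proved in Section V. Section VI establishes tightness, and Section VII concludes.

## II. Scenario optimization with discarded scenarios

### A. Sampling and discarding

Let $\delta_1,\delta_2,\ldots$ be independent samples from a probability measure $\mathbb P$ on $\Delta$. Let $X\subset\mathbb R^d$, $d\ge1$, be closed and convex, and let $g(\cdot,\delta)$ be convex for every $\delta$. All events considered are assumed measurable.

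We identify scenarios with their indices, and write $[m]=\{1,\dots,m\}$, $T+a=T\cup\{a\}$ and $T-a=T\setminus\{a\}$. For a finite index set $T$, consider

$$
\min_{x\in X}\ c^\top x\quad\text{subject to}\quad g(x,\delta_i)\le0,\quad i\in T. \tag{1}
$$

**Assumption 1 (Feasibility, uniqueness).** For every finite collection of scenarios, including the empty one, (1) has a unique minimizer.

Denote the minimizer by $z(T)$ and its cost by $J(T)$. We say that $x$ *violates* $i$ if $g(x,\delta_i)>0$. For $T\subset T'$ we have $J(T)\le J(T')$, and uniqueness gives

$$
J(T)=J(T')\iff z(T)=z(T')\iff z(T)\text{ violates no element of }T'. \tag{2}
$$

The *support set* of $T$ is $\operatorname{supp}(T)=\{a\in T:J(T-a)<J(T)\}$. It has at most $d$ elements [1].

**Assumption 2 (Non-degeneracy [11]).** With probability one, $z(\operatorname{supp}(T))=z(T)$ for every finite $T$.

This assumption is in force only where stated. It implies that, for $T\subset T'$,

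$$
J(T)=J(T')\iff \operatorname{supp}(T')\subset T. \tag{3}
$$

A removal scheme selects $R\subset[m]$ and returns $x^\star=z([m]\setminus R)$. Define

$$
V(x)=\mathbb P\{\delta:g(x,\delta)>0\},\qquad 
\Phi_s(\epsilon)=\sum_{i=0}^{s-1}\binom mi\epsilon^i(1-\epsilon)^{m-i}.
$$

The known bounds, which we quote only for comparison, are as follows.

**Theorem 1 ([3]–[5], [7]).** When $r$ scenarios are discarded, $\mathbb P^m\{V(x^\star)>\epsilon\}$ is at most

1. $\binom{r+d-1}{r}\Phi_{r+d}(\epsilon)$, if $x^\star$ almost surely violates all of them;
2. $\Phi_{r+d}(\epsilon)$, for the cascade of [5], if its programs are non-degenerate and $d$ divides $r$;
3. $\Phi_{d\lceil r/d\rceil+d}(\epsilon)$, for the extension of that cascade to arbitrary $r$.

### B. Topological concepts

Let $U$ be a finite ordered set. The exterior algebra of $\mathbb R^U$ has the orthonormal basis $e_T=\bigwedge_{i\in T}e_i$, $T\subset U$, with $e_\emptyset=1$. A *chain of degree $n$* is a linear combination of the $e_T$ with $|T|=n$. A set *occurs* in a chain if its coefficient is nonzero. A chain is *carried by* a family of sets if all occurring sets belong to that family.

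The boundary operator is the linear map defined by $\partial1=0$, $\partial e_i=1$ and

$$
\partial(\alpha\wedge\beta)=\partial\alpha\wedge\beta+(-1)^{\deg\alpha}\alpha\wedge\partial\beta .
$$

It satisfies $\partial^2=0$. A *cycle* is a chain $\psi$ with $\partial\psi=0$. Products of cycles are cycles, and $e_T$ is not a cycle if $T\ne\emptyset$. Every cycle satisfies $\psi=\partial(e_h\wedge\psi)$ for each $h\in U$.

Given $D\subset U$, write the terms of $\psi$ that contain $D$ as $e_D\wedge\psi_D$, where $\psi_D$ involves no element of $D$. We call $\psi_D$ the *link* of $\psi$ at $D$. The terms of $\partial\psi$ that contain $D$ are $\pm e_D\wedge\partial\psi_D$, so a link of a cycle is a cycle.

**Theorem 2 (Wegner [12]).** The nerve of a finite family of convex sets in $\mathbb R^p$, that is, the complex of subfamilies with a common point, has zero reduced homology in all dimensions at least $p$. Thus every cycle of degree at least $p+1$ carried by the nerve is the boundary of a chain carried by the nerve.

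For a finite index set $A$ and $\tau\in\mathbb R$, let

$$
\mathcal K_\tau(A)=\{T\subset A:J(T)\le\tau\}.
$$

**Lemma 1.** If an inclusion-maximal member $F$ of $\mathcal K_\tau(A)$ occurs in a cycle carried by $\mathcal K_\tau(A)$, then $|F|\le d-1$.

*Proof.* If $J(A)\le\tau$, then $F=A$ and the cycle is a multiple of $e_A$, so $F=\emptyset$.

Otherwise $J(\emptyset)\le\tau<J(A)$, so $c\neq0$. If $J(T)\le\tau$, the segment from $z(T)$ to $z(A)$ is feasible for $T$ and meets the hyperplane $c^\top x=\tau$. Hence $\mathcal K_\tau(A)$ is the nerve of the convex sets

$$
\{x\in X:c^\top x=\tau,\ g(x,\delta_i)\le0\},\qquad i\in A .
$$

These lie in an affine space of dimension $d-1$. By Theorem 2, a cycle of degree at least $d$ is a boundary within $\mathcal K_\tau(A)$. No maximal member occurs in such a boundary. ∎

## III. Motivating example: which support scenario should be removed?

Consider the interval example of [5]. We minimize $x_2-x_1$ over $[0,1]^2$ subject to $x_1\le\delta_i\le x_2$, with $m\ge4$ uniform samples on $[0,1]$. Here $d=2$, and we take $r=1$.

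Let $G_0,\dots,G_m$ be the spacings of the sample. The sum of any three fixed spacings has tail $\Phi_3$. Greedy removal discards the endpoint that lowers the cost most, and gives

$$
V(x^\star)=G_0+G_m+\max\{G_1,G_{m-1}\}.
$$

Its tail is strictly larger than $\Phi_3(\epsilon)$ for every $\epsilon\in(0,1)$. The desired bound therefore fails for some one-by-one rules. Discarding the endpoint that lowers the cost *least* replaces the maximum by a minimum, and the bound holds.

This second rule has a useful property in every dimension.

**Lemma 2.** If $a$ maximizes $J(S-a)$ over $\operatorname{supp}(S)$, then $\operatorname{supp}(S)-a\subset\operatorname{supp}(S-a)$.

*Proof.* Suppose that $b\in\operatorname{supp}(S)-a$ is not in $\operatorname{supp}(S-a)$. Then

$$
J(S-a)=J(S-a-b)\le J(S-b)\le J(S-a).
$$

By (2), $z(S-a)=z(S-b)$. This point is feasible for all of $S$, which contradicts $a\in\operatorname{supp}(S)$. ∎

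After $r$ such removals, every scenario that has ever been of support is either discarded or still of support. There are at most $r+d$ of them.

## IV. Proposed discarding schemes and main results

Fix an integer $r\ge0$ and put $s=r+d$. We define the schemes on any index set $S$ with $|S|\ge s$. The theorems refer to $S=[m]$.

### A. The general case

A degenerate program may have no support scenarios, so we use a *working set* in place of the support set. The state of the scheme is a pair $(R,M)$ of disjoint sets, where $R$ contains the discarded scenarios and $M$ is the working set. Write $C=R\cup M$. There are three types of move.

| Move | Options | New state $(R^+,M^+)$ |
|---|---|---|
| single | $a\in M$ and $T\subset S\setminus C$ | $(R+a,\ (M-a)\cup T)$ |
| batch | $T\subset S\setminus C$ | $(R\cup M,\ T)$ |
| idle | $T=\{t\}\subset S\setminus C$ | $(R+t,\ M)$ |

A move selects the option with the lexicographically largest *key*

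$$
\big(J(M^+),\,-\omega(T),\,-a\big),\qquad \omega(T)=\sum_{i\in T}2^i, \tag{4}
$$

where $a=0$ for batch and idle moves. The last two entries break ties, and their effect depends only on the relative order of the indices.

Stage $0$ is a batch move from $(\emptyset,\emptyset)$. The scheme then makes moves until $|R|=r$ or $M=\emptyset$. Their types are chosen by a *schedule*: any fixed function of $(|R|,|M|)$ that prescribes a batch move only if $|R|+|M|\le r$.

Let $(R_k,M_k)$, $k=0,\dots,L$, be the successive states. Put $C_k=R_k\cup M_k$ and $x_k=z(M_k)$. The sets $C_k$ increase with $k$, and the output is $x^\star=x_L$.

**Proposition 1.** Under Assumption 1, the following hold.

1. At every stage, $|M_k|\le d$ and $x_k=z(S\setminus R_k)$.
2. For $|S|=m$, the scheme can be run by solving at most $(r+1)d(m+1)$ programs of the form (1).
3. Suppose that Assumption 2 holds and there are no idle moves. Then, almost surely, $M_k=\operatorname{supp}(S\setminus R_k)$, the cost strictly decreases at each stage, and a single move follows the rule of Lemma 2.

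In particular, exactly $r$ scenarios are discarded unless the scheme reaches $z(\emptyset)$, which no further removal can improve.

**Theorem 3.** Let Assumption 1 hold. For every $r\ge0$, $m\ge r+d$, $\epsilon\in(0,1)$ and every schedule,

$$
\mathbb P^m\Big\{\mathbb P\big\{\delta:\max_{0\le k\le L}g(x_k,\delta)>0\big\}>\epsilon\Big\}
\le\sum_{i=0}^{r+d-1}\binom mi\epsilon^i(1-\epsilon)^{m-i}. \tag{5}
$$

In particular, $\mathbb P^m\{V(x^\star)>\epsilon\}\le\Phi_{r+d}(\epsilon)$.

**Remark 1.** Three schedules are of particular interest.

- Using only single moves discards scenarios one at a time.
- Let $r=\ell d$. Make a batch move when $d$ divides $|R|+|M|$, and an idle move otherwise. On non-degenerate programs this returns the solution of the cascade in [5], with indices as labels. Thus Theorem 3 recovers [5, Theorems 3 and 4].
- Make a batch move whenever it is permitted, and a single move otherwise. On a non-degenerate program whose successive support sets have $d$ elements, this reaches the solution of [5] with $d\lfloor r/d\rfloor$ removals. It then lowers the cost strictly another $r-d\lfloor r/d\rfloor$ times.

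For example, when $d=100$ and $r=1$, Theorem 1 offers $100\,\Phi_{101}$ or $\Phi_{200}$, whereas Theorem 3 gives $\Phi_{101}$.

### B. The non-degenerate case: violating all discarded scenarios

In the scheme above, as in [5], the final solution may satisfy a scenario discarded earlier. Our second scheme excludes this.

Call $R\subset S$ *admissible* if $z(S\setminus R)$ violates every element of $R$.

- If there are admissible sets of size $r$, discard one that maximizes $J(S\setminus R)$. Ties are broken by the smallest $\omega(R)$.
- Otherwise, return $z(\emptyset)$ and discard the scenarios it violates. By Lemma 4 below, there are fewer than $r$ of these.

**Theorem 4.** Let Assumptions 1 and 2 hold. For every $r\ge0$, $m\ge r+d$ and $\epsilon\in(0,1)$, the output of this scheme violates all discarded scenarios and satisfies

$$
\mathbb P^m\{V(x^\star)>\epsilon\}\le\Phi_{r+d}(\epsilon).
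$$

**Remark 2.** Non-degeneracy is natural here, since with repeated scenarios the number of violations can jump over $r$. The proof of Lemma 4 shows that every nonempty admissible set is $R+h$, with $R$ admissible and $h\in\operatorname{supp}(S\setminus R)$. The scheme can therefore be implemented by a search of depth $r$ with branching at most $d$.

## V. Proof of the main results

### A. A compression bound

**Definition 1.** A *ranked compression of size $s\geq 1$* on a finite set $U$ assigns three objects to each $S\subset U$ with $|S|\ge s$: a rank $\pi(S)$ in a totally ordered set, a set $C(S)\subset S$ with $|C(S)|\le s$, and a set $W(S)\subset U\setminus S$. They must satisfy two conditions.

- **(C1)** If $S'\supset C(S)$ and $|S'|\ge s$, then $\pi(S')\ge\pi(S)$. The inequality is strict if $S'$ meets $W(S)$.
- **(C2)** If $|C(S)|=s$, then $C(S)$ occurs in no cycle carried by
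$$
\{D\subset C(S)\cup W(S):|D|=s,\ \pi(D)\le\pi(S)\}.
$$

By (C1), the rank is monotone under inclusion.

**Proposition 2.** Consider a ranked compression of size $s$ on $U=[N]$. Let $m\ge s$, $K\ge1$ and $n=K+s-1\le N$. The number of $m$-sets $S$ with $|W(S)|\ge K$ is at most

$$
\sum_{i=0}^{s-1}\binom ni\binom{N-n}{m-i}. \tag{6}
$$

*Proof.* Choose $w_1,\dots,w_N\in\mathbb R^n$ such that any $n$ of them are linearly independent. The space

$$
Z=\Big\{\sum_i\alpha_ie_i:\sum_i\alpha_iw_i=0\Big\}
$$

has dimension $N-n$. Let $\mathcal E$ be the span of all products of $m$ vectors of which at least $m-s+1$ lie in $Z$. Extending a basis of $Z$ to a basis of $\mathbb R^U$ shows that $\dim\mathcal E$ equals (6).

Fix an $m$-set $S$ with $|W(S)|\ge K$, and call a set *high* if its rank exceeds $\pi(S)$. Supersets of high sets are high. We construct $F_S\in\mathcal E$ of the form

$$
F_S=\pm e_S+(\text{a chain carried by high sets}). \tag{7}
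$$

This suffices, because the $F_S$ are then linearly independent. Indeed, in a nontrivial combination, take a participating $S$ of least rank. Its term $e_S$ cannot cancel.

Write $C=C(S)$, and choose $W_0\subset W(S)$ with $|W_0|=K$.

*Step 1: the first factor.* If $|C|<s$, choose $C\subset\widehat C\subset S$ with $|\widehat C|=s-1$, and put $f=e_{\widehat C}$.

If $|C|=s$, put $\widehat C=C$ and $A=C\cup W_0$. Let $\mathcal D$ be the family of $s$-subsets of $A$ that are not high. It contains $C$, by monotonicity. On chains carried by $\mathcal D$, the coefficient of $e_C$ is a linear functional, and by (C2) it vanishes on the kernel of $\partial$. It therefore equals $\psi\mapsto\langle\gamma,\partial\psi\rangle$ for some chain $\gamma$ of degree $s-1$ on $A$.

With $u=\sum_{i\in A}e_i$, we have $\langle\gamma,\partial e_D\rangle=\langle u\wedge\gamma,e_D\rangle$ for $D\subset A$. Hence $u\wedge\gamma-e_C$ is carried by high sets.

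Since $|A|=n+1$, there is a vector $\sum_{i\in A}\alpha_ie_i\in Z$ with every $\alpha_i\ne0$. Apply the algebra automorphism $e_i\mapsto\alpha_ie_i$, $i\in A$, to $u\wedge\gamma$, and normalize the coefficient of $e_C$ to one. The resulting chain $f$ has a factor in $Z$, and $f-e_C$ is carried by high sets.

*Step 2: the remaining factors.* In both cases $|\widehat C\cup W_0|\ge n$. For each $h\in S\setminus\widehat C$ we can therefore choose

$$
\zeta_h\in Z\cap\big(e_h+\operatorname{span}\{e_i:i\in\widehat C\cup W_0\}\big).
$$

Set $F_S=f\wedge\bigwedge_{h\in S\setminus\widehat C}\zeta_h$. This product has $m-s+1$ factors in $Z$, so it lies in $\mathcal E$.

In its expansion, every term other than $\pm e_S$ either contains a high set from $f$, or contains $C$ and an element of $W_0$. Sets of the second kind are high by (C1). This proves (7). ∎

**Proposition 3.** Consider a rule that maps a list of $m\ge s$ scenarios to finitely many decisions. Let $\overline V$ be the probability that at least one of them violates a new scenario. Suppose that for every $N\ge m$, almost surely, $[N]$ has a ranked compression of size $s$ in which, for $|S|=m$,

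$$
W(S)=\{i\in[N]\setminus S:\text{some decision computed from }S\text{ violates }i\}.
$$

Then $\mathbb P^m\{\overline V>\epsilon\}\le\Phi_s(\epsilon)$.

*Proof.* Take $N$ large and $K=\lceil\epsilon N\rceil$. The law of $|W(S)|$ is the same for all $m$-sets $S$. Taking expectations in Proposition 2 gives

$$
\mathbb P^N\{|W([m])|\ge K\}\le\binom Nm^{-1}\sum_{i=0}^{s-1}\binom ni\binom{N-n}{m-i}.
$$

Since $n/N\to\epsilon$, the right-hand side tends to $\Phi_s(\epsilon)$.

Given $\delta_1,\dots,\delta_m$, the variable $|W([m])|$ is binomial with parameters $N-m$ and $\overline V$. If $\overline V>\epsilon$, it is at least $K$ with conditional probability tending to one. Fatou's lemma completes the proof. ∎

### B. The general case

*Proof of Proposition 1.* Consider a move from $(R,M)$ to $(R^+,M^+)$, and assume inductively that the claims hold at earlier stages.

*Item 1.* Before an idle move, $|C|\le r-1+d<|S|$, so an option exists. The move preserves both claims by (2).

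For the other moves, the largest possible $T$ is available, with the selected $a$ in the case of a single move. Thus $J(M^+)=J(S\setminus R^+)$, and (2) gives $z(M^+)=z(S\setminus R^+)$.

The size bound is immediate if the selected $T$ is empty. Otherwise put $\tau=J(M^+)$ and consider the cycle

$$
\psi=\partial e_T\quad\text{(batch)},\qquad 
\psi=\partial e_M\wedge\partial e_T\quad\text{(single)}.
$$

Each set occurring in $\psi$ is the working set of an option with smaller $\omega$. By (4), its cost is below $\tau$. Let $\tau'<\tau$ be the largest of these costs, and fix $t\in T$.

The set $F=M^+-t$ occurs in $\psi$, and $J(F+t)=\tau$. For a single move, also $J(F+a)\ge J(M)=J(S\setminus R)\ge\tau$. Hence $F$ is maximal in $\mathcal K_{\tau'}(T)$ for a batch move, and in $\mathcal K_{\tau'}(M\cup T)$ for a single move. Lemma 1 gives $|M^+|=|F|+1\le d$.

*Item 2.* For a fixed $a$, or for a batch move, the sets $T$ of maximal cost form a family closed under taking supersets. To find its member of least $\omega$, start from $S\setminus C$ and scan the indices in decreasing order, deleting each one whose deletion preserves the cost. This takes at most $m+1$ solves. There are at most $d$ choices of $a$, and at most $r+1$ stages.

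*Item 3.* For a batch move, (3) and (4) give $M^+=\operatorname{supp}(S\setminus R^+)$. A single move selects $a\in M=\operatorname{supp}(S\setminus R)$ maximizing $J((S\setminus R)-a)$. By (3) and (4), it selects $T=\operatorname{supp}(S\setminus R^+)\setminus M$. Lemma 2 then gives $M^+=\operatorname{supp}(S\setminus R^+)$. Every move after stage $0$ removes a support scenario, and so lowers the cost. ∎

Now fix $U=[N]$. For $S\subset U$ with $|S|\ge s$, let $\pi(S)$ be the sequence of keys in the run on $S$, and order these sequences lexicographically. Two runs with the same keys so far have the same state, so they next make the same type of move or both stop. Put

$$
C(S)=C_L,\qquad W(S)=\{v\in U\setminus S:\text{some }x_k\text{ violates }v\}.
$$

By Proposition 1, $|C(S)|\le s$.

**Lemma 3.** Let $C_k$ and $x_0,\dots,x_k$ belong to the run on $S$, and let $S'\supset C_k$ with $|S'|\ge s$. Either the two runs coincide through stage $k$, or $\pi(S')>\pi(S)$. The latter holds whenever $S'\setminus S$ contains a scenario violated by one of $x_0,\dots,x_k$.

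*Proof.* Suppose the runs coincide before stage $j\le k$. The option selected on $S$ uses only elements of $C_k$, so it is available on $S'$. Hence $S'$ selects the same option or one with a larger key. This proves the first claim.

For the second, let $v$ be such a scenario, and let $j\le k$ be the first stage at which $x_j$ violates $v$. This stage is not idle. If the runs coincide before it, adding $v$ to the selected $T$ gives an option on $S'$ with strictly larger cost, by (2). So the runs cannot coincide through stage $k$. ∎

*Proof of Theorem 3.* By Proposition 3, it suffices to check Definition 1. Condition (C1) is Lemma 3 with $k=L$.

For (C2), suppose that $|C_L|=s$ and that $C_L$ occurs in a cycle $\psi$ of the forbidden kind. Then $|M_L|=d$. Put

$$
C'=C_{L-1},\qquad T=C_L\setminus C',\qquad \tau=J(M_L),
$$

with $C'=\emptyset$ if $L=0$. Since $|C'|<s$, the set $T$ is nonempty. Let $W'$ consist of the elements of $W(S)$ violated by $x_L$ and by no earlier iterate.

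The link $\psi'=\psi_{C'}$ is a cycle in which $T$ occurs. If $T'$ occurs in $\psi'$, then $\pi(C'\cup T')\le\pi(S)$. By Lemma 3, the runs on $C'\cup T'$ and $S$ coincide before stage $L$, and

$$
T'\subset T\cup W'. \tag{8}
$$

Moreover, every option at stage $L$ on $C'\cup T'$ has cost at most $\tau$. Three cases cover all possibilities.

*Case I: $L\ge1$ and $x_L=x_{L-1}$.* This includes an idle last move. Here $W'=\emptyset$, so by (8) the chain $\psi'$ is a nonzero multiple of $e_T$. It is then not a cycle, a contradiction.

*Case II: the last move is a batch move.* Then $M_L=T$, and $\psi'$ is carried by $\mathcal K_\tau(T\cup W')$. The set $T$ is maximal in this complex, since $z(T)$ violates every element of $W'$. As $|T|=d$, this contradicts Lemma 1.

*Case III: the last move is single and $x_L\ne x_{L-1}$.* Write $M=M_{L-1}$ and $M_L=(M-a)\cup T$. By Proposition 1 and (2), $J(M)>\tau$. For every $b\in M$ and every $T'$ occurring in $\psi'$, the pair $(b,T')$ is an option on $C'\cup T'$. Thus

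$$
J((M-b)\cup T')\le\tau .
$$

The cycle $\partial e_M\wedge\psi'$ is therefore carried by $\mathcal K_\tau(M\cup T\cup W')$, and $M_L$ occurs in it. Adding an element of $W'$ to $M_L$ raises its cost above $\tau$. So does adding $a$, because the resulting set contains $M$. Hence $M_L$ is maximal and has $d$ elements, which again contradicts Lemma 1. ∎

### C. The non-degenerate case

Throughout this subsection, we work on the almost sure event of Assumption 2. The next lemma is Matoušek's reinsertion argument [15].

**Lemma 4.** Suppose that $E\subset S$ and that $z(E)$ violates $k\ge r$ elements of $S$. Then $S$ has an admissible set $R$ of size $r$ with $J(S\setminus R)\ge J(E)$. The inequality is strict if $k>r$.

*Proof.* Let $Q$ be the set of these $k$ elements, and put $D=S\setminus Q$. Then $z(D)=z(E)$, so $Q$ is admissible.

If $k>r$, choose $h\in Q$ minimizing $J(D+h)$. This value exceeds $J(D)$. Suppose that $z(D+h)$ satisfies some $h'\in Q-h$. Then

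$$
J(D+h')\le J(D+h+h')=J(D+h)\le J(D+h').
$$

Neither $h$ nor $h'$ belongs to $\operatorname{supp}(D+h+h')$, so (3) gives $J(D+h+h')=J(D)$, a contradiction. Thus $Q-h$ is admissible and has strictly larger cost. Repeat until $r$ elements remain. ∎

**Lemma 5.** Let $|D|\ge r+1$. Suppose that $z(E)$ violates fewer than $r$ elements of $D$ whenever $E\subset D$ and $J(E)>\tau$. Then every cycle $\varphi$ of degree $|D|-r-1$ carried by $\mathcal K_\tau(D)$ is the boundary of a chain carried by $\mathcal K_\tau(D)$.

*Proof.* Start with any chain $\chi$ of degree $|D|-r$ on $D$ such that $\partial\chi=\varphi$, for instance $e_i\wedge\varphi$ with $i\in D$. If $\chi$ is carried by $\mathcal K_\tau(D)$, we are done. Otherwise choose an occurring set $E$ of largest cost, so that $J(E)>\tau$.

Let $H$ be the set of elements of $D$ satisfied by $z(E)$, and put $B=\operatorname{supp}(H)$. By (2) and (3), the subsets of $D$ with minimizer $z(E)$ form the interval

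$$
\mathcal I=\{E':B\subset E'\subset H\}.
$$

By hypothesis, $|H|>|D|-r=|E|\ge|B|$. Choose $h\in H\setminus B$.

Write the part of $\chi$ carried by $\mathcal I$ as $e_B\wedge\eta$, where $\eta$ is a chain on $H\setminus B$. By the maximality of $J(E)$ and (2), any occurring set that contains a member of $\mathcal I$ itself belongs to $\mathcal I$. Hence the part of $\partial\chi$ carried by $\mathcal I$ is $\pm e_B\wedge\partial\eta$. This part vanishes, since $\varphi$ is carried by $\mathcal K_\tau(D)$. So $\eta$ is a cycle, and $\eta=\partial(e_h\wedge\eta)$.

Replace $\chi$ by

$$
\chi-(-1)^{|B|}\,\partial(e_B\wedge e_h\wedge\eta).
$$

This preserves $\partial\chi$ and removes all terms in $\mathcal I$. Every other affected term is a subset of $H$ that omits an element of $B$, so its cost is below $J(E)$. There are finitely many minimizers, so repeating the operation eliminates all sets of cost above $\tau$. ∎

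*Proof of Theorem 4.* Fix $U=[N]$, and let $W(S)$ be the set of elements of $U\setminus S$ violated by the output on $S$.

If the scheme selects an admissible $r$-set $R$, put $B=\operatorname{supp}(S\setminus R)$ and

$$
C(S)=B\cup R,\qquad\pi(S)=(1,J(B)).
$$

Otherwise let $C(S)$ be the set of elements of $S$ violated by $z(\emptyset)$, and put $\pi(S)=(0,|C(S)|)$. Ranks are ordered lexicographically. In both cases $|C(S)|\le s$, and in the second case $|C(S)|<r$.

*Condition (C1).* Let $S'\supset C(S)$. In the first case, $z(B)$ violates at least $r$ elements of $S'$, and more than $r$ if $S'$ meets $W(S)$. Lemma 4 gives the required inequalities. In the second case, either $\pi(S')$ has first entry $1$, or the inequalities follow by counting the scenarios violated by $z(\emptyset)$.

*Condition (C2).* If $|C(S)|=s$, we are in the first case and $|B|=d$. Put $\tau=J(B)$ and $A=B\cup R\cup W(S)$. Since $z(B)$ violates every element of $A\setminus B$, the set $B$ is maximal in $\mathcal K_\tau(A)$.

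Suppose that $B\cup R$ occurs in a forbidden cycle $\psi$. Its link $\psi_R$ is a cycle of degree $d$ in which $B$ occurs. Let $\Gamma$ be the family of all subsets of the sets occurring in $\psi_R$.

For nonempty $T\in\Gamma$, the set $D=T\cup R$ satisfies the hypothesis of Lemma 5. Indeed, $D$ lies in a set $D^+$ that occurs in $\psi$. If some $E\subset D$ had $J(E)>\tau$ and at least $r$ violations in $D$, Lemma 4 would give $\pi(D^+)>\pi(S)$.

We construct a degree-preserving linear map $f$ on the chains carried by $\Gamma$ such that

$$
\partial f=f\partial,\qquad f(e_T)\text{ is carried by }\mathcal K_\tau(T\cup R). \tag{9}
$$

For $T\subset B$, including $T=\emptyset$, set $f(e_T)=e_T$. For the remaining $T$, proceed by induction on $|T|$. The chain $f(\partial e_T)$ is already defined. It is a cycle of degree $|T|-1=|T\cup R|-r-1$, carried by $\mathcal K_\tau(T\cup R)$. Lemma 5 provides a chain in that complex with this boundary, and we take it as $f(e_T)$.

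By (9), $f(\psi_R)$ is a cycle carried by $\mathcal K_\tau(A)$. For a $d$-set $T\in\Gamma$, the set $B$ can occur in $f(e_T)$ only if $B\subset T\cup R$, which forces $T=B$. Hence $B$ has the same nonzero coefficient in $f(\psi_R)$ as in $\psi_R$. This contradicts Lemma 1.

Both conditions hold, and Proposition 3 proves the theorem. ∎

## VI. Tightness of the bound

A lower bound must exclude schemes that discard nothing, or discard vacuous constraints. Call a possibly randomized removal scheme *effective* if, almost surely on every program satisfying Assumptions 1 and 2,

- each discarded scenario is violated by some point of $X$; and
- exactly $r$ scenarios are discarded, unless the output is $z(\emptyset)$.

The scheme of Theorem 4 is effective. By Proposition 1, so is every scheme of Theorem 3 without idle moves.

The lower bound in [3] concerns the worst scheme. The next theorem concerns the best one.

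**Theorem 5.** For every $d\ge1$, $r\ge0$, $m\ge r+d$ and $\epsilon\in(0,1)$,

$$
\min_{\text{effective schemes}}\ \sup_{\text{programs}}\ \mathbb P^m\{V(x^\star)>\epsilon\}=\Phi_{r+d}(\epsilon).
$$

The supremum is over convex programs in $d$ variables satisfying Assumptions 1 and 2, and the probability includes any randomization of the scheme.

*Proof.* Theorems 3 and 4 give the upper bound. For the lower bound, fix $p\in(\epsilon,1)$ and $\eta>0$. Let $\delta$ be uniform on $[0,1]$ with probability $p$, and zero otherwise. Minimize the last coordinate of $x$ over the Euclidean unit ball $X$, with

$$
g(x,t)=|q_x(t)|-\eta,\qquad q_x(t)=\sum_{i=1}^d x_it^i .
$$

Every such program is feasible and has a minimizer. The scenario $t=0$ is vacuous.

*Interior minimizers.* A minimizer in the interior of $X$ has at least $d$ distinct nonzero active values of $t$. Otherwise, let $t_1,\dots,t_k$, $k<d$, be the active values. Subtracting from $q_x$ a small positive multiple of $t^{d-k}\prod_j(t-t_j)$ preserves feasibility and lowers the cost.

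*Uniqueness.* If $x\ne x'$ were minimizers, their midpoint would be an interior minimizer. At each of its active values, $q_x$ and $q_{x'}$ would agree. Their difference would have $d$ nonzero roots as well as the root $0$, which is impossible.

*Non-degeneracy.* For fixed $x$, we have $\mathbb P\{g(x,\delta)=0\}=0$. By independence, almost surely no $i\notin T$ is active at $z(T)$, for any finite $T$. Hence every constraint of $T$ that is active at $z(T)$ belongs to $\operatorname{supp}(T)$. By convexity, deleting the inactive constraints preserves the minimizer. Assumption 2 follows.

*Violation probability.* Let

$$
\rho(\eta)=\sup_{\|x\|=1}\operatorname{Leb}\{t\in[0,1]:|q_x(t)|\le\eta\}.
$$

Then $\rho(\eta)\to0$ as $\eta\downarrow0$. Otherwise, compactness of the sphere would yield a nonzero polynomial vanishing on a set of positive measure. Choose $\eta$ so that $p(1-\rho(\eta))>\epsilon$. Every $x$ on the unit sphere then has $V(x)>\epsilon$.

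With probability $\Phi_{r+d}(p)$, at most $r+d-1$ scenarios are nonzero. On this event, an effective scheme either returns $z(\emptyset)$ or retains at most $d-1$ nonzero scenarios. In both cases its output lies on the sphere. Therefore

$$
\mathbb P^m\{V(x^\star)>\epsilon\}\ge\Phi_{r+d}(p).
$$

Letting $p\downarrow\epsilon$ completes the proof. ∎

## VII. Concluding remarks

The bound $\Phi_{r+d}$ requires neither removal in batches nor non-degeneracy. With a suitable rule, each discarded scenario adds one term to the binomial tail, and no effective scheme does better in the worst case. On non-degenerate programs, the same guarantee is compatible with violating every discarded scenario.

One computational question remains open. The schemes of Theorem 3 need polynomially many solves, but their output may satisfy some discarded scenarios. The scheme of Theorem 4 violates all of them, but its search may be exponential. We do not know whether a single scheme can have both properties, with the bound $\Phi_{r+d}$, on all non-degenerate programs.
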